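# Local limit theorems for difference approximations of diffusions with Lipschitz coefficients and finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euler scheme for a uniformly elliptic diffusion, driven by i.i.d. innovations that may have atoms. We assume only that the coefficients are bounded and Lipschitz, and that the innovations have finite variance and a non-singular law. We prove convergence in total variation, with the optimal rate $n^{-1/2}$ under a third moment. We also prove Kulik's truncated local limit theorem under these assumptions and give it a rate, which is $n^{-1/2}\log n$ under a third moment. The Lipschitz condition cannot be replaced by any weaker modulus of continuity, and the logarithm cannot be removed.

## 1. Introduction

Let $X$ solve $dX=a(X)\,dt+b(X)\,dW$ in $\mathbb R^d$, where $b$ is a $d\times d$ matrix. Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with law $\mu$, and put
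$$X_n(\tfrac kn)=X_n(\tfrac{k-1}n)+\tfrac1n\,a\big(X_n(\tfrac{k-1}n)\big)+\tfrac1{\sqrt n}\,b\big(X_n(\tfrac{k-1}n)\big)\,\xi_k ,$$
with linear interpolation between grid points. Let $P^n_{x,t}$ and $P_{x,t}(dy)=p_t(x,y)\,dy$ be the laws of $X_n(t)$ and $X(t)$ started at $x$.

### Previous results

For sums ($a=0$, $b=I$), convergence in total variation is Prokhorov's theorem. The rate $n^{-1/2}$ under a third moment goes back to Sirazhdinov and Mamatov; see [1] for expansions. For variable coefficients there are two lines of work.

*Malliavin calculus* allows a singular component in $\mu$, under Doeblin's condition that $\mu$ dominates a multiple of Lebesgue measure on a ball. Kulik [9, Theorem 1.1] assumes this, $a,b\in C_b^{(d+2)^2}$, and $\mathbb E|\xi|^\kappa<\infty$ with $\kappa\ge4$. He shows that after removal of a small remainder, $P^n_{x,t}$ has a density with Gaussian-type bounds that converges uniformly to $p_t$. He leaves the rate open. Bally and Rey [2] obtain rates in total variation for smooth coefficients. The strongest result I know in this line is Rey's [12]: rate $n^{-1/2}$ for $C^\infty$ coefficients under Hörmander's condition, Doeblin's condition and moments of high order.

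*The parametrix method* needs a smooth density for $\mu$. Konakov and Mammen [8] obtain the rate $n^{-1/2}$ for densities when the coefficients are regular; see also [3]. Konakov, Kucher and Mammen [7] allow Hölder diffusion coefficients and obtain $n^{-1/2}\log n$ in the Lipschitz case. Their innovations have $C^5$ densities that decay, with their derivatives, like $|z|^{-S}$ for some $S>2d+6$.

### New results

We assume the following.

* **(H1)** $|a|$, $|b|$, $|b^{-1}|$, $\operatorname{Lip}a$ and $\operatorname{Lip}b$ are at most $K$, where $K\ge 1$.
* **(H2)** $\mathbb E\xi=0$, $\operatorname{Cov}\xi=I$, and $\mu$ is not singular with respect to Lebesgue measure.

Constants $C,c>0$ depend only on $d,K,\mu$. Put
$$\ell(s)=\mathbb E\big[|\xi|^2\min(1,|\xi|/\sqrt s)\big]\quad(s\ge1),\qquad \pi_M=\mathbb P(|\xi|>M).$$
Then $\ell(s)\downarrow0$. Also $\sqrt s\,\ell(s)$ is nondecreasing, so $\ell(s)\ge cs^{-1/2}$. If $\mathbb E|\xi|^{2+\delta}<\infty$ with $0<\delta\le1$, then $\ell(s)\le Cs^{-\delta/2}$.

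**Theorem 1.** Under (H1) and (H2), for all $n$, $x$ and $t\in\{\frac1n,\frac2n,\dots,1\}$,
$$\|P^n_{x,t}-P_{x,t}\|_{TV}\le C\,\ell(nt).$$

Under a third moment this gives the rate $n^{-1/2}$. That rate is optimal even for sums in $d=1$, since $\sqrt n\,\mathbb E\sin X_n(1)\to-e^{-1/2}\mathbb E\xi^3/6$ when $x=0$.

**Theorem 2.** Under (H1) and (H2) there is $M_0=M_0(d,K,\mu)$ with the following property. Suppose $M_0\le M\le\sqrt n/(4K)$ and $\pi_M\le1/n$. Then for $t\in[\frac1n,1]$ there is a decomposition $P^n_{x,t}(dy)=q^n_t(x,y)\,dy+R^n_{x,t}(dy)$ into nonnegative terms such that:

**(a)** $R^n_{x,t}(\mathbb R^d)\le 2nt\,\pi_M+Ce^{-cnt}$.

**(b)** $q_t^n(x,y)\le Ct^{-d/2}\exp\big(-c\min\{|x-y|^2/t,\ \sqrt n\,|x-y|/M\}\big)$.

**(c)** If $\mathbb Ee^{\varkappa|\xi|^2}<\infty$ for some $\varkappa>0$, then $q^n_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}$.

**(d)** $\displaystyle |q^n_t(x,y)-p_t(x,y)|\le Ct^{-d/2}\Big(\ell(nt)+nt\,\pi_M+\frac1{\sqrt n}\sum_{1\le j\le nt}\frac{\ell(j)}{\sqrt j}\Big)$.

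The level $M=\sqrt n/(4K)$ is allowed for all large $n$, and then $nt\,\pi_M\le C\ell(nt)$. With this choice, for $t$ bounded away from $0$, the bound in (d) always tends to $0$. It is $O(n^{-\delta/2})$ under $2+\delta<3$ moments and $O(n^{-1/2}\log n)$ under three moments.

**Theorem 3.**

**(a)** Let $d=1$ and let $\omega$ be a concave modulus of continuity with $\omega(r)/r\to\infty$ as $r\downarrow0$. Let $\mu=\frac14(\delta_1+\delta_{-1})+\frac12\mathrm{Unif}[-\sqrt3,\sqrt3]$. There is $b$ with modulus $\omega$ and $1\le b\le2$ such that, for $a=0$, the laws $P^n_{x,1}$ do not converge in total variation to any absolutely continuous law. Nor can they be split into uniformly bounded densities and remainders of vanishing mass. Theorem 1 also fails for $b=1$ and some bounded $a$ with modulus $\omega$.

**(b)** Let $d=2$. There are $a,b,\mu$ satisfying (H1) and (H2), with $\mu$ having a $C_c^\infty$ density, such that for large $n$ every $q\ge0$ with $q(y)\,dy\le P^n_{0,1}(dy)$ satisfies
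$$\|q-p_1(0,\cdot)\|_{L^\infty}\ge c\,n^{-1/2}\log n .$$

**Comparison with [9].** Take $M=n^{1/2-1/(\kappa+1)}$ in Theorem 2, and $q=0$ for small $n$ or $t<1/n$. This gives statements (i), (iii) and the exponential bound in (ii) of [9, Theorem 1.1]. Taking $M=\sqrt n/(4K)$ gives (ii′) and (iii′).

Statement (ii) there also contains a bound $C_pt^{-d/2}(1+|x-y|^2/t)^{-p}$ for every $p$. It follows from (b) when $t\ge n^{-2/(\kappa+1)}$. It cannot hold for all $t$ together with (iii) unless $\xi$ has all moments. Indeed, for sums, fixing $k=nt$ and letting $n\to\infty$ would make $\mathbb P(|\xi_1+\dots+\xi_k|>k)$ decay faster than every power of $k$.

I do not treat the degenerate or time-dependent settings of [7, 12], and I do not claim that non-singularity of $\mu$ is necessary.

### Method and quoted facts

Section 2 constructs a splitting of Doeblin–Nummelin type whose residual kernel contracts both $L^1$ and $L^\infty$. This lets us run the McKean–Singer parametrix, in the discrete form of [8], on a singular kernel. Off-diagonal bounds come from Davies' exponential weights.

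The parametrix loses a logarithm. To avoid this loss in Theorem 1, we place the numerical range of the transition operator in a Stolz domain, as in the theory of quasi-sectorial contractions [4]. We then sum by parts in time, as in error estimates for parabolic equations with nonsmooth data [13].

Let $L=a\cdot\nabla+\frac12bb^*:\nabla^2$, and let $S_t$ be the semigroup of $X$. We quote three standard facts, the first two under (H1).

* **(F1)** [5] The density $p$ is continuous, $\partial_tp=L_xp$, and $|\nabla_x^lp_t(x,y)|\le Ct^{-(d+l)/2}e^{-c|x-y|^2/t}$ for $l\le2$, $0<t\le1$. If $f\in C_c^\infty$, then $S_tf$ is bounded in $C^2$ on $[0,1]$.
* **(F2)** [6, Theorems 9.11, 9.19] Let $u\in C^2$, $1<p<\infty$ and $l\in\{0,1\}$. The $W^{2+l,p}$ norm of $u$ on a unit ball is at most $C_p(\|Lu\|_{W^{l,p}}+\|u\|_{L^p})$, with these norms taken on the doubled ball.
* **(F3)** [10, 11] If $\|(\zeta-T)^{-1}\|\le C_0/|\zeta-1|$ for $|\zeta|>1$, then $\|T^i\|+i\|T^i(I-T)\|$ is bounded by a constant depending only on $C_0$.

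## 2. A splitting that contracts in two norms

Write $\langle z\rangle=1+|z|$ and $\tau_vf(x)=f(x+v(x))$. The norm $\|\cdot\|_\infty$ is the true supremum.

In Sections 2, 3 and 5 we multiply space by $\sqrt n$ and time by $n$. Put
$$A(x)=n^{-1/2}a(x/\sqrt n),\qquad B(x)=b(x/\sqrt n),\qquad v_z=A+Bz .$$
Let $\mu_M$ be the restriction of $\mu$ to $\{|z|\le M\}$. The chain killed when $|\xi_k|>M$ has transition operator
$$Tf=\int\tau_{v_z}f\,\mu_M(dz).$$

In Sections 2 and 3, $\varepsilon\le\varepsilon_0$ is any number such that
$$|A|\le K\varepsilon,\quad \operatorname{Lip}A\le K\varepsilon^2,\quad \operatorname{Lip}B\le K\varepsilon,\quad \pi_M\le\varepsilon^2,\quad \int\langle z\rangle^2e^{2dK\varepsilon|z|}d\mu_M\le K'. \tag{2.1}$$
Here $K'=e^d\,\mathbb E\langle\xi\rangle^2$, increased by $\mathbb E\langle\xi\rangle^2e^{2dK|\xi|}$ in case (c). The constant $\varepsilon_0=\varepsilon_0(d,K,\mu)$ is small, and $M_0\ge1/\varepsilon_0$ is large.

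Under the assumptions of Theorem 2, (2.1) holds for $n^{-1/2}\le\varepsilon\le1/(4KM)$. In case (c) it holds for $n^{-1/2}\le\varepsilon\le\varepsilon_0$.

For $|z|\le M$ we have $|v_z|\le K\langle z\rangle$ and $\operatorname{Lip}v_z\le\min(\frac12,K\varepsilon\langle z\rangle)$. If $\operatorname{Lip}v\le\frac12$, then $x\mapsto x+v(x)$ is a bi-Lipschitz bijection of $\mathbb R^d$, and its Jacobian satisfies
$$J_v\ge2^{-d},\qquad |J_v-1|\le C\operatorname{Lip}v. \tag{2.2}$$

Call a weight $\varrho>0$ *moderate* if $\operatorname{Lip}(\log\varrho)\le\varepsilon$. By (2.1) and (2.2), $T$ has norm at most $1+C\varepsilon$ for both norms $\|\varrho f\|_1$ and $\|\varrho f\|_\infty$.

Next, $|\int z\,d\mu_M|\le\sqrt{d\pi_M}\le C\varepsilon$. Taylor's formula therefore gives $\int e^{\theta\cdot v_z(x)}d\mu_M\le1+C\varepsilon^2$ for $|\theta|\le2d\varepsilon$. Iterating, and using $e^{|u|}\le\sum_{i,\pm}e^{\pm du_i}$, we get
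$$\int e^{2\varepsilon|y-x|}\,T^k(x,dy)\le Ce^{C\varepsilon^2k}. \tag{2.3}$$

**Lemma 4.** There are $m\ge2$, $r\in(0,1]$ and $c>0$, depending only on $d,K,\mu$, such that $T^m(x,dy)\ge c\,\mathbf 1_{|y-x|\le r}\,dy$.

*Proof.* Choose a bounded, compactly supported $\psi\ge0$ with $\int\psi>0$ and $\mu\ge\psi\,dz$. The function $\psi*\psi$ is continuous. The set $O=\{\psi*\psi>0\}$ is open, nonempty and contained in $\mathcal S+\mathcal S$, where $\mathcal S=\operatorname{supp}\mu$.

By (H2), $\mathcal S$ lies in no closed half-space with $0$ on its boundary. So the convex cone it generates is $\mathbb R^d$. Write a point of $O$ as $-\sum t_iz_i$ with $t_i\ge0$ and $z_i\in\mathcal S$. Approximating the $t_i$ by rationals $n_i/n_0$ gives $u\in O$ with
$$-u=(n_0-1)u+\sum n_iz_i .$$
Thus $-u$ is a sum of points of $\mathcal S$; call their number $m-2$. Choose $r_1,c_1>0$ with $\psi*\psi(u')\ge2c_1$ for $|u'-u|\le3r_1$.

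With probability at least $c$, the first $m-2$ innovations are bounded by a fixed constant and their sum is within $r_1$ of $-u$. We take $M_0$ larger than this constant and than the radius of $\operatorname{supp}\psi$. On this event the position $x'$ after $m-2$ steps satisfies $|B(x')^{-1}(x-x')-u|\le r_1+C\varepsilon\le2r_1$. Hence every $y$ with $|y-x|\le r:=\min(1,r_1/K)$ equals $x'+B(x')u'$ with $|u'-u|\le3r_1$.

The measure $T^2(x',\cdot)$ dominates a density whose value at $y$ is at least $K^{-d}\int\psi(z)\psi(\Theta(z))\,dz$, where
$$\Theta(z)=B(x'')^{-1}(y-x''-A(x'')),\qquad x''=x'+v_z(x').$$
On a fixed ball containing $\operatorname{supp}\psi$, the map $\Theta(z)-(u'-z)$ is $O(\varepsilon)$ in both supremum and Lipschitz norms. So $\Theta$ is injective there, with Jacobian at least $\frac12$ in absolute value. For any $\tilde\psi\in C_c$, the integral therefore differs from $\psi*\psi(u')$ by at most
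$$3\|\psi\|_\infty\|\psi-\tilde\psi\|_1+\sup_{|z-z'|\le C\varepsilon}|\tilde\psi(z)-\tilde\psi(z')|.$$
Choose $\tilde\psi$, and then $\varepsilon_0$, to make this at most $c_1$. ∎

For a function $g$ on $\mathbb R^d$ define the kernel
$$g^\sharp(x,y)=|\det B(y)|^{-1}g\big(B(y)^{-1}(y-x)\big).$$
Fix a smooth even probability density $\varphi$ supported in $\{|u|\le r/K\}$, and put $\Phi=\varphi^\sharp$. Then
$$\int\Phi(x,y)\,dx=1,\qquad \int\Phi(x,y)\,dy=1+O(\varepsilon).$$
Lemma 4 also applies to $A=0$, $B=I$. So there is a constant $\alpha\in(0,\frac12)$ with $T^m\ge\alpha\Phi$ and $\mu_M^{*m}\ge\alpha\varphi$. Put
$$N=T^m-\alpha\Phi\ge0,\qquad\beta=1-\alpha/2 .$$

For moderate $\varrho$ and $f\ge0$ we have $\int\varrho Nf\le(1-\alpha+C\varepsilon)\int\varrho f$ and $N(\varrho^{-1})\le(1-\alpha+C\varepsilon)\varrho^{-1}$. For small $\varepsilon_0$ this gives
$$\|\varrho Nf\|_p\le\beta\|\varrho f\|_p,\qquad p=1,\infty. \tag{2.4}$$

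Define $Q_k=0$ for $k<m$ and $Q_k=\alpha T^{k-m}\Phi+Q_{k-m}N$ for $k\ge m$. With $k'=\lfloor k/m\rfloor$, induction gives
$$Q_k=\alpha\sum_{i=1}^{k'}T^{k-im}\Phi N^{i-1},\qquad T^k=Q_k+T^{k-mk'}N^{k'}. \tag{2.5}$$
The kernel $Q_k$ does not depend on the choice of $\varepsilon$.

## 3. Upper bounds

Let $\lambda\in\{0,\varepsilon\}$. For a kernel $F$, let $\|F\|_*$ be the least constant with $|F|(x,dy)\le\|F\|_*e^{-\lambda|x-y|}dy$ for all $x$. By (2.3) and (2.4),
$$\|T^kF\|_*\le Ce^{C\varepsilon^2k}\|F\|_*,\qquad \|FN\|_*\le\beta\|F\|_*,\qquad \|FT\|_*\le C\|F\|_*. \tag{3.1}$$

For functions put $\|f\|_{p,y}=\|e^{\lambda|\cdot-y|}f\|_p$ and
$$[f]_{j,y}=\|f\|_{1,y}+\langle j\rangle^{d/2}\|f\|_{\infty,y}.$$
For kernels with a density put $[F]_j=\sup_y[F(\cdot,y)]_{j,y}$. Finally put
$$w_j(u)=\big(1+|u|/\sqrt{\langle j\rangle}\big)e^{K\lambda|u|},\qquad |g|_j=\|w_jg\|_1+\langle j\rangle^{d/2}\|w_jg\|_\infty .$$
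Then $[g^\sharp]_j\le C|g|_j$. Since $w_j$ is submultiplicative, $|g*\nu|_j\le|g|_j\int w_j\,d|\nu|$.

Let $\gamma_s$ be the $N(0,sI)$ density, with $\gamma_0=\delta_0$. Put $g_j=\varphi*\mu_M^{*j}$ and $\ell_j=\ell(j)+j\pi_M$.

**Lemma 5.** For $0\le i\le j\le\varepsilon^{-2}$ and $l\ge0$,
$$|\nabla^l(g_i*\gamma_{j-i})|_j\le C_l\langle j\rangle^{-l/2}.$$
If $\lambda=0$ and $j\ge1$, then also $|\nabla^l(g_j-\gamma_j)|_j\le C_l\,j^{-l/2}\ell_j$.

*Proof.* For $|\theta|\le2K+2$ we have $|\hat\varphi(\eta+\mathrm i\theta)|\le e^{C|\theta|^2}(1+c_l|\eta|^2)^{-d-l}$, because $\varphi$ is a smooth, compactly supported, centred density. Fourier inversion along a contour shifted by $|\theta|=(2K+2)/\sqrt s$ gives, for integers $s\ge1$,
$$|\nabla^l\varphi^{*s}(u)|\le C_ls^{-(d+l)/2}e^{-(2K+2)|u|/\sqrt s}.$$
Hence $|\nabla^l\varphi^{*s}|_j\le C_l\langle j\rangle^{d/2}s^{-(d+l)/2}$ for $s\le j+1$.

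Write $\mu_M^{*m}=\alpha\varphi+\alpha'\nu$, where $\nu$ is a probability and $\frac14\le\alpha'\le1-\alpha$. The law $\nu$ has mean $O(\varepsilon)$ and satisfies the last bound of (2.1) with another constant. By Cauchy–Schwarz and the argument for (2.3), $\int w_j\,d\nu^{*s}\le C$ for $s\le j$. The same holds for $\mu_M^{*s}$ and $\gamma_s$.

If $i<j/2$, put the derivatives on $\gamma_{j-i}$. Otherwise expand $(\alpha\varphi+\alpha'\nu)^{*\lfloor i/m\rfloor}$ binomially and put the derivatives on the power of $\varphi$. This gives the bound $C_l\langle j\rangle^{d/2}\,\mathbb E(1+Z)^{-(d+l)/2}$ with $Z\sim\mathrm{Bin}(\lfloor i/m\rfloor,\alpha)$. By Chernoff's bound this is at most $C_l\langle j\rangle^{-l/2}$.

For the second claim use Lindeberg's identity
$$g_j-\gamma_j=(\varphi*\gamma_j-\gamma_j)+\sum_{i<j}g_i*\gamma_{j-1-i}*(\mu_M-\gamma_1).$$
The first term contributes $O(j^{-(l+1)/2})$. Let $F=\nabla^l(g_i*\gamma_{j-1-i})$. By the first claim,
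$$\big|F(\cdot-z)-F+z\cdot\nabla F-\tfrac12\nabla^2F[z,z]\big|_j\le C_l\,j^{-l/2-1}|z|^2\min(1,|z|/\sqrt j).$$
Here we use Taylor's formula if $|z|\le\sqrt j$, and bound the four terms separately otherwise. Since $\mu$ and $\gamma_1$ have the same moments up to order two, $|F*(\mu-\gamma_1)|_j\le C_lj^{-l/2-1}\ell(j)$. Finally, $\int w_j\,d(\mu-\mu_M)\le2\pi_M+2\ell(j)/j$. Sum over $i$. ∎

Let $T_yf(x)=\int f(x+B(y)z)\,\mu_M(dz)$ be the frozen operator, and put $\mathcal Dg(\cdot,y)=(T-T_y)\,g^\sharp(\cdot,y)$.

**Lemma 6.** For smooth $g$ and $j\le\varepsilon^{-2}$,
$$[\mathcal Dg]_j\le C\varepsilon\big(|\nabla g|_j+\sqrt{\langle j\rangle}\,|\nabla^2g|_j\big).$$

*Proof.* Fix $y$. Put $u=g^\sharp(\cdot,y)$, $D=B(\cdot)-B(y)$ and $V=B(y)z+s(A+Dz)$. Then
$$\mathcal Dg(\cdot,y)=\int\!\!\int_0^1(A+Dz)\cdot\tau_V\nabla u\;ds\,\mu_M(dz). \tag{3.2}$$
We have $|V|\le K\langle z\rangle$, $\operatorname{Lip}V\le\frac12$ and $|D(x)|\le K\varepsilon|x-y|$. So (2.2) gives, for $0\le\sigma\le1$,
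$$\begin{aligned}[\tau_{\sigma V}\nabla^lu]_{j,y}&\le Ce^{K\lambda|z|}|\nabla^lg|_j,\\ [\,|D|\,\tau_{\sigma V}\nabla^lu]_{j,y}&\le C\varepsilon\big(\sqrt{\langle j\rangle}+|z|\big)e^{K\lambda|z|}|\nabla^lg|_j.\end{aligned} \tag{3.3}$$

Split the integrand of (3.2) as
$$A\cdot\tau_V\nabla u+Dz\cdot\nabla u+Dz\cdot(\tau_V\nabla u-\nabla u).$$
The first term contributes at most $C\varepsilon|\nabla g|_j$. So does the second, because $|\int z\,d\mu_M|\le C\varepsilon$ and $\varepsilon\sqrt{\langle j\rangle}\le2$.

If $|z|^2\le\langle j\rangle$, the mean value formula bounds the third term by $C\varepsilon\sqrt{\langle j\rangle}\,\langle z\rangle^2e^{K\lambda|z|}|\nabla^2g|_j$. Otherwise each of its two parts is at most $C\varepsilon|z|^2e^{K\lambda|z|}|\nabla g|_j$. Integrate using (2.1). ∎

Put $G_j=g_j^\sharp$ and $H_j=\mathcal Dg_j$. Then $G_0=\Phi$ and $H_j=TG_j-G_{j+1}$. Telescoping and Lemmas 5 and 6 give, for $j,k\le\varepsilon^{-2}$,
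$$T^k\Phi=G_k+\sum_{j<k}T^{k-1-j}H_j,\qquad [G_j]_j\le C,\qquad [H_j]_j\le C\varepsilon\langle j\rangle^{-1/2}. \tag{3.4}$$

**Proposition 7.** For all $k$, $\ \|T^k\Phi\|_*+\|Q_k\|_*\le C\langle k\rangle^{-d/2}e^{C\varepsilon^2k}$. For $i,j\le\varepsilon^{-2}$,
$$\|T^if\|_{\infty,y}\le C\langle i+j\rangle^{-d/2}[f]_{j,y}. \tag{3.5}$$

*Proof.* Let $k_0=\lfloor\delta\varepsilon^{-2}\rfloor$ with $\delta\le1$, and let $Z=\max_{k\le k_0}\langle k\rangle^{d/2}\|T^k\Phi\|_*$. This is finite by (3.1). By (2.5) and (3.1), $\|Q_i\|_*\le CZ\langle i\rangle^{-d/2}$ for $i\le k_0$. Using (2.4) for the remainder in (2.5), we get
$$\|T^if\|_{\infty,y}\le CZ\langle i\rangle^{-d/2}\|f\|_{1,y}+C\beta^{i/m}\|f\|_{\infty,y}.$$
Use this when $i\ge j$, and use $\|T^if\|_{\infty,y}\le C\|f\|_{\infty,y}$ when $i<j$. We obtain (3.5) for $i\le k_0$, with constant $C(1+Z)$.

Inserting this in (3.4) gives $Z\le C+C\sqrt\delta\,(1+Z)$, with $C$ independent of $\delta$. Fix $\delta$ small. Then $Z\le C$.

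For $k>k_0$, (3.1) gives $\|T^k\Phi\|_*\le C\varepsilon^de^{C\varepsilon^2k}\le C'\langle k\rangle^{-d/2}e^{C'\varepsilon^2k}$. The bound on $Q_k$ and (3.5) now follow in the full range by the argument of the first paragraph. ∎

### Proof of Theorem 2(a)–(c)

Write $nt=k+\vartheta$ with $k\ge1$ an integer and $0\le\vartheta<1$. Let $T^{(\vartheta)}=\int\tau_{\vartheta v_z}\mu_M(dz)$. This operator has the same one-step weighted bounds as $T$.

We take $Q=Q_kT^{(\vartheta)}$, rescaled, as the main part $q^n_t$. By (2.5) it is dominated by the law of the chain, and the missing mass is at most $(k+1)\pi_M+\beta^{\lfloor k/m\rfloor}$. This proves (a).

Let $R=|x-y|$. Put $\varepsilon_1=1/(4KM)$ in general and $\varepsilon_1=\varepsilon_0$ in case (c). Proposition 7 with $\lambda=\varepsilon$ gives, for a.e. $y$,
$$Q(x,y)\le Ck^{-d/2}\exp(C\varepsilon^2k-\varepsilon R),\qquad n^{-1/2}\le\varepsilon\le\varepsilon_1 .$$
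Since $k\le n$, this extends to $0\le\varepsilon\le\varepsilon_1$. Optimizing over rational $\varepsilon$ gives
$$Q(x,y)\le Ck^{-d/2}\exp(-c\min\{R^2/k,\ \varepsilon_1R\}).$$
This proves (b). It also proves (c) in the range $R\le C_1k$, for any fixed $C_1$.

For the rest of (c), use $\|\cdot\|_*$ with an arbitrary $\lambda\ge1$. If $\operatorname{Lip}\log\varrho\le\lambda$, then $T$ and $T^{(\vartheta)}$ have weighted $L^1$ and supremum norms at most $2^d\,\mathbb Ee^{\lambda K\langle\xi\rangle}\le e^{C\lambda^2}$. Since $N\le T^m$, (2.5) gives $Q(x,y)\le\exp(C_2\lambda^2k-\lambda R)$. For $R\ge2C_2k$, optimization gives $e^{-R^2/(4C_2k)}\le Ck^{-d/2}e^{-cR^2/k}$.

On the exceptional null sets, here and in (d), we set $q^n_t=p_t$. ∎

## 4. Proof of Theorem 1

Dividing space by $\sqrt t$ and time by $t$ replaces $(n,a,b)$ by $(nt,\sqrt t\,a(\sqrt t\,\cdot),b(\sqrt t\,\cdot))$ and preserves (H1). So we may assume $t=1$, $x=0$, and $n$ large.

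In this section we use the original variables. Put
$$h=\varepsilon^2=1/n,\qquad M=\sqrt n/(4K),\qquad \ell=\ell(n),\qquad v_z=ha+\varepsilon bz,\qquad \delta_z=K\varepsilon\langle z\rangle,$$
and $T=\int\tau_{v_z}\mu_M(dz)$. For $|z|\le M$, both $|v_z|$ and $\operatorname{Lip}v_z$ are at most $\delta_z\le\frac12$. Also $\varepsilon\le C\ell$ and
$$\int\delta_z^2\,d\mu_M\le Ch,\qquad \int\delta_z^3\,d\mu_M+\int_{|z|>M}(1+\delta_z^2)\,d\mu\le Ch\ell. \tag{4.1}$$
Killing changes the law at time 1 by at most $n\pi_M\le C\ell$. So it suffices to prove $|T^nf(0)-S_1f(0)|\le C\ell$ for $f\in C_c^\infty$ with $|f|\le1$.

In this section, $L^p$ norms, Sobolev norms and the complex inner product $(\cdot,\cdot)$ refer to the measure $\varrho\,dx$, where $\varrho=e^{-|x|}$. Proposition 7 with $\lambda=\varepsilon$, (2.5) and Jensen's inequality give
$$|T^iF(0)|\le C(\langle i\rangle h)^{-d/(2p)}\|F\|_p+Ce^{-ci}\|F\|_\infty,\qquad i\le n. \tag{4.2}$$

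We use an $H^1$ norm that ignores scales below $\varepsilon$:
$$\|f\|_\varepsilon=\inf\{\|f_1\|_{W^{1,2}}+\varepsilon^{-1}\|f_0\|_2:\ f=f_0+f_1\}\ \ge\|f\|_2 .$$

### Step 1: one-step estimates

If $|v|$ and $\operatorname{Lip}v$ are at most $\delta\le\frac12$, and $1/p+1/p'=1$, then
$$\|\tau_vf\|_p\le C\|f\|_p,\qquad\|\tau_vf-f\|_p\le C\delta\|\nabla f\|_p,\qquad|(\tau_vf-f,g)|\le C\delta\|f\|_p\|g\|_{W^{1,p'}}. \tag{4.3}$$
The first bound follows from (2.2). The second follows from $\tau_vf-f=\int_0^1v\cdot\tau_{sv}\nabla f\,ds$. For the third, a change of variables gives $(\tau_vf-f,g)=(\tau_vf,\,g-\chi\,\tau_vg)$, where $\chi=J_v\tau_v\varrho/\varrho=1+O(\delta)$.

From (4.1) and (4.3),
$$\begin{aligned}\|(T-I)f\|_p&\le C\varepsilon\|f\|_{W^{1,p}},\\ |((T-I)f,g)|&\le C\min\{\varepsilon\|f\|_p,\ h\|f\|_{W^{1,p}}\}\,\|g\|_{W^{1,p'}}.\end{aligned} \tag{4.4}$$
To get the factor $h$, write
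$$(T-I)f=-\pi_Mf+\Big(\int v_z\,d\mu_M\Big)\cdot\nabla f+\int\!\!\int_0^1v_z\cdot(\tau_{sv_z}-I)\nabla f\,ds\,d\mu_M .$$
Here $\int v_z\,d\mu_M=O(h)$, and we apply (4.3) with test function $v_zg$.

Splitting $f$ and $g$ as in the definition of $\|\cdot\|_\varepsilon$, we deduce
$$|((T-I)f,g)|\le Ch\|f\|_\varepsilon\|g\|_\varepsilon. \tag{4.5}$$

Let $\mathcal E=T-I-hL$. By Taylor's formula and (4.1),
$$\mathcal Ef=\int\!\!\int_0^1(1-s)\big((\tau_{sv_z}-I)\nabla^2f\big)[v_z,v_z]\,ds\,d\mu_M+O(h\ell)\big(|f|+|\nabla f|+|\nabla^2f|\big).$$
Hence (4.3) gives
$$\|\mathcal Ef\|_\infty\le Ch\|f\|_{C^2},\quad \|\mathcal Ef\|_p\le Ch\ell\|f\|_{W^{3,p}},\quad|(\mathcal Ef,g)|\le Ch\ell\|f\|_{W^{2,2}}\|g\|_\varepsilon. \tag{4.6}$$
In the last bound, the $W^{1,2}$ part of $g$ is handled by the third inequality of (4.3). The $L^2$ part is handled by $\|\mathcal Ef\|_2\le Ch\|f\|_{W^{2,2}}$ and $\varepsilon\le C\ell$.

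### Step 2: the numerical range

**Lemma 8.** $|(Tf,f)|\le(1+C_3h)\|f\|_2^2-ch\|f\|_\varepsilon^2$.

*Proof.* Choose $|\zeta|=1$ with $\bar\zeta(Tf,f)=|(Tf,f)|$, and put
$$\mathcal I_k=\iint|f(y)-\zeta^kf(x)|^2\,T^k(x,dy)\,\varrho(x)\,dx .$$
Expanding the square gives
$$2|(Tf,f)|\le(T|f|^2,1)+\|f\|_2^2-\mathcal I_1. \tag{4.7}$$
Along any path, $|f(x_m)-\zeta^mf(x_0)|^2\le m\sum_{i<m}|f(x_{i+1})-\zeta f(x_i)|^2$. Since $T$ is sub-Markov and bounded on $L^1$, it follows that $\mathcal I_m\le C\mathcal I_1$.

Let $\varphi_\varepsilon=\varepsilon^{-d}\varphi(\cdot/\varepsilon)$, $f_1=\zeta^{-m}\varphi_\varepsilon*f$ and $f_0=f-f_1$. Then $\|f_1\|_2\le C\|f\|_2$. Use $\int\varphi=1$, $\int\nabla\varphi=0$, Cauchy–Schwarz and Lemma 4 to get
$$\|f_0\|_2^2+h\|\nabla f_1\|_2^2\le C\mathcal I_m .$$
So $Y=\|f_1\|_{W^{1,2}}+\varepsilon^{-1}\|f_0\|_2$ satisfies $\mathcal I_1\ge chY^2-Ch\|f\|_2^2$.

Now apply (4.4), with $p=1$ and $g=1$, separately to $|f_1|^2$ and to $|f|^2-|f_1|^2$:
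$$((T-I)|f|^2,1)\le Ch\|f\|_2\|f_1\|_{W^{1,2}}+C\varepsilon\|f\|_2\|f_0\|_2\le Ch\|f\|_2Y .$$
Insert both bounds in (4.7). Young's inequality and $Y\ge\|f\|_\varepsilon$ finish the proof. ∎

Let $\tilde T=T^*/(1+C_3h)$. By Lemma 8 and (4.5), every $z$ in the numerical range of $\tilde T$ satisfies $|1-z|\le C(1-|z|)$. For $|\zeta|>1$ this gives $|\zeta-1|\le(1+C)|\zeta-z|$. The resolvent is bounded by the inverse distance to the numerical range, so (F3) applies uniformly in $n$. Using Lemma 8 again,
$$ch\|\tilde T^ig\|_\varepsilon^2\le\operatorname{Re}\big((I-\tilde T)\tilde T^ig,\tilde T^ig\big)\le C\|g\|_2^2/i .$$
Consequently, for $n/10\le i\le n$,
$$\|T^{*i}g\|_\varepsilon\le C\|g\|_2,\qquad\|(T^*-I)T^{*i}g\|_\varepsilon\le Ch\|g\|_2. \tag{4.8}$$
For the second bound, split $T^{*i}$ into two halves. Apply (F3) to one half and the preceding display to the other.

### Step 3: summation by parts

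Fix $f\in C_c^\infty$ with $|f|\le1$. Put
$$u_j=S_{jh}f,\qquad U_j=\int_0^{jh}S_sf\,ds,\qquad \bar u_j=(U_{j+1}-U_j)/h .$$
We have $|U_j|\le1$ and $LU_j=u_j-f$. Summing (F2) over unit balls gives $\|U_j\|_{W^{2,2}}\le C$. By (F1), $\|u_j-\bar u_j\|_\infty\le C/\langle j\rangle$.

For $s\in[\frac12,1]$, the function $LS_sf=\partial_sS_sf=S_{1/4}\,\partial_sS_{s-1/4}f$ is bounded in $C^1$. Let $J=\lceil n/2\rceil$. For $J\le j<n$, (F1) and (F2) then give
$$\|u_j-\bar u_j\|_{C^1}\le Ch,\qquad \|\bar u_j\|_{C^2}+\|\bar u_j\|_{W^{3,2d}}\le C .$$

Since $u_{j+1}-u_j=hL\bar u_j$,
$$T^nf-u_n=\sum_{j<n}T^{n-1-j}r_j,\qquad r_j=Tu_j-u_{j+1}=(T-I)(u_j-\bar u_j)+\mathcal E\bar u_j .$$

*Terms with $j\ge J$.* By (4.4), (4.6) and (4.2) with $p=2d$, their total at the point $0$ is at most
$$C\sum_{i<n}\big(\varepsilon h+h\ell(\langle i\rangle h)^{-1/4}+he^{-ci}\big)\le C\ell .$$

*Terms with $j<J$.* Let $i_0=\lfloor n/4\rfloor$ and $n'=n-1-i_0$. These terms sum to $T^{i_0}F$, where
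$$F=\sum_{j<J}T^{n'-j}r_j=T^{n'+1}f-T^{n'+1-J}u_J .$$
In particular $\|F\|_\infty\le2$. Let $\|g\|_2\le1$ and $\psi_j=(T^*)^{n'-j}g$. All these exponents are at least $n/10$. Summation by parts gives
$$(F,g)=\sum_{j<J}\big(u_j-\bar u_j,(T^*-I)\psi_j\big)+\frac1h(\mathcal EU_J,\psi_{J-1})+\frac1h\sum_{1\le j<J}\big(\mathcal EU_j,(T^*-I)\psi_j\big).$$
By (4.6) and (4.8), the three terms are at most $Ch\log n$, $C\ell$ and $CJh\ell$. So $\|F\|_2\le C\ell$, and (4.2) with $p=2$ gives $|T^{i_0}F(0)|\le C\ell$. ∎

## 5. Proof of Theorem 2(d)

We return to the rescaled variables, with $\varepsilon=n^{-1/2}$ and $\lambda=0$. All times are at most $n$. Now $S_s$ is the semigroup of $A\cdot\nabla+\frac12\Sigma:\nabla^2$, where $\Sigma=BB^*$. Put
$$\rho_k=\ell(k)+k\pi_M+\varepsilon\sum_{j=1}^k\ell(j)j^{-1/2}.$$
Then $\sqrt k\,\rho_k$ is nondecreasing, and
$$k^{-1/2}+\varepsilon\log\langle k\rangle+\varepsilon\sum_{j=1}^k\ell_jj^{-1/2}\le C\rho_k .$$
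We must show $\|Q_kT^{(\vartheta)}-S_{k+\vartheta}\|_*\le Ck^{-d/2}\rho_k$. For bounded $k$ this follows from the upper bounds.

Let $\Gamma_s=\gamma_s^\sharp$ and
$$\bar H_s(x,y)=A(x)\cdot\nabla_x\Gamma_s(x,y)+\tfrac12(\Sigma(x)-\Sigma(y)):\nabla_x^2\Gamma_s(x,y).$$
Differentiating $S_{k-s}\Gamma_s$ in $s$ gives the usual parametrix identity
$$S_k=\Gamma_k+\int_0^kS_{k-s}\bar H_s\,ds. \tag{5.1}$$
Put $\mathcal N_s=s^{-d/2}e^{-c|x-y|^2/s}$. Direct differentiation gives, almost everywhere, $|\nabla_y\Gamma_s|\le Cs^{-1/2}\mathcal N_s$ and
$$|\bar H_s|+\sqrt s\,|\nabla_{x}\bar H_s|+\sqrt s\,|\nabla_{y}\bar H_s|+s|\partial_s\bar H_s|\le C\varepsilon s^{-1/2}\mathcal N_s. \tag{5.2}$$
By (F1), $S_s\le C\mathcal N_s$. So (3.5) also holds with $S_i$ in place of $T^i$.

### Step 1: comparing the parametrix kernels

We claim that for $j\ge1$,
$$[H_j-\bar H_j]_j\le C\varepsilon j^{-1/2}\ell_j. \tag{5.3}$$
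Lemmas 5 and 6 give this bound for $\mathcal D(g_j-\gamma_j)$. To treat $\mathcal D\gamma_j$, write $\tau_V\nabla u=\nabla u+\nabla^2u\,V+\mathcal R$ in (3.2). By (H2),
$$\int\!\!\int_0^1(A+Dz)\cdot(\nabla u+\nabla^2u\,V)\,ds\,\mu(dz)=\bar H_j(\cdot,y)+\tfrac12\nabla^2u[A,A].$$
There are three errors, which we estimate in $[\cdot]_{j,y}$ using (3.3).

* The term $\frac12\nabla^2u[A,A]$ is at most $C\varepsilon^2/j$.
* The part $|z|>M$ of the integral is at most $C\varepsilon j^{-1/2}\int_{|z|>M}(j+|z|^2)\,d\mu\le C\varepsilon j^{-1/2}\ell_j$.
* For $|z|\le M$, the term $(A+Dz)\cdot\mathcal R$ is at most $C\varepsilon j^{-1/2}\langle z\rangle^2\min(1,\langle z\rangle/\sqrt j)$. Use Taylor's formula if $|z|\le\sqrt j$, and bound the three parts of $\mathcal R$ separately otherwise.

This proves (5.3).

### Step 2: the smoothed kernel

Let $\Delta_k=T^k\Phi-S_k$. We claim that
$$\|\Delta_k\|_*\le Ck^{-d/2}\rho_k. \tag{5.4}$$
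Let $k\ge2$ and subtract (5.1) from (3.4). Lemma 5 gives $\|G_k-\Gamma_k\|_*\le Ck^{-d/2}\ell_k$. The term $j=0$ and the integral over $s\le1$ are $O(\varepsilon k^{-d/2})$. For $1\le j<k$ and $i=k-1-j$,
$$T^iH_j-\int_j^{j+1}\!S_{k-s}\bar H_s\,ds=T^i(H_j-\Phi\bar H_j)+\int_j^{j+1}\!S_i(\bar H_j-S_{j+1-s}\bar H_s)\,ds+\Delta_i\bar H_j .$$

By (5.2), $\Phi1=1+O(\varepsilon)$ and the Gaussian bound for $S_{j+1-s}$,
$$[\Phi\bar H_j-\bar H_j]_j+[\bar H_j-S_{j+1-s}\bar H_s]_j\le C\varepsilon/j .$$
So by (3.5) and (5.3), the first two terms are at most $Ck^{-d/2}\varepsilon j^{-1/2}\ell_j$. Their sum over $j$ is at most $Ck^{-d/2}\rho_k$.

If $i<j$, write $\Delta_i\bar H_j=T^i(\Phi\bar H_j-\bar H_j)+(T^i-S_i)\bar H_j$. Theorem 1 gives $\|(T^i-S_i)f\|_\infty\le C\ell_i\|f\|_\infty$, where $\ell_0=0$. Hence
$$\|\Delta_i\bar H_j\|_*\le Ck^{-d/2}\varepsilon k^{-1/2}(k^{-1/2}+\ell_i).$$
These terms also sum to at most $Ck^{-d/2}\rho_k$.

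If $i\ge j$, then $i\ge k/3$, and we use $\|\Delta_i\bar H_j\|_*\le C\varepsilon j^{-1/2}\|\Delta_i\|_*$. Thus $e_k=k^{(d+1)/2}\|\Delta_k\|_*$ satisfies
$$e_k\le C\sqrt k\,\rho_k+C\varepsilon\sum_{1\le j\le(k-1)/2}j^{-1/2}e_{k-1-j},$$
and this is trivially true for $k=1$ as well.

For $\Lambda>0$ we have $\varepsilon\sum_{j\ge1}j^{-1/2}e^{-\Lambda\varepsilon^2j}\le2\Lambda^{-1/2}$. Multiply the inequality by $e^{-\Lambda\varepsilon^2k}$, with $\Lambda$ a large constant, and take the maximum over indices up to $k$. The sum is absorbed into the left side. Since $\sqrt k\,\rho_k$ is nondecreasing and $\varepsilon^2k\le1$, we get $e_k\le C\sqrt k\,\rho_k$. This is (5.4).

### Step 3: removing the smoothing

Let $k\ge2$. In (5.1), the part $s\le1$ is $O(\varepsilon k^{-d/2})$. By (5.2), the rest is Lipschitz in $y$ with constant $Ck^{-d/2}(k^{-1/2}+\varepsilon\log k)$. Hence
$$|S_k(x,y)-S_k(x,y')|\le Ck^{-d/2}\rho_k\langle y-y'\rangle .$$
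The kernel $S_k\tau_v$ has density $S_k(x,y)/J_v(y)$ at the point $y+v(y)$. Using (2.2) and $\int\Phi(x,y)\,dx=1$, we obtain for $0\le\vartheta\le1$
$$\|S_k(T^{(\vartheta)}-I)\|_*+\|S_k(\Phi-I)\|_*\le Ck^{-d/2}\rho_k. \tag{5.5}$$
By (3.1), the same bound holds for $S_k(T^m-I)$. Also $\|\partial_sS_s\|_*\le Cs^{-d/2-1}$ by (F1).

The recursion defining $Q_k$ gives
$$Q_k-S_k=(Q_{k-m}-S_{k-m})N+\alpha\Delta_{k-m}+S_{k-m}\big(T^m-I+\alpha(I-\Phi)\big)+(S_{k-m}-S_k).$$
So for $k\ge2m$,
$$\|Q_k-S_k\|_*\le\beta\|Q_{k-m}-S_{k-m}\|_*+Ck^{-d/2}\rho_k .$$
For $k\ge4m$, iterate this $\lfloor k/(2m)\rfloor$ times, using $\rho_i\le\sqrt2\rho_k$ for $k/2\le i\le k$. We get $\|Q_k-S_k\|_*\le Ck^{-d/2}\rho_k$. Multiplying on the right by $T^{(\vartheta)}$ and using (5.5) and the bound on $\partial_sS_s$ proves (d). ∎

## 6. Proof of Theorem 3

### (a) The Lipschitz condition is sharp

Let $\varepsilon_j=2^{-j^2}$ and $r_0=1$. Since $\omega(r)/r\to\infty$, we can choose $r_j>0$ inductively with
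$$r_j/\varepsilon_j\le2^{-j}\min\{\omega(r_j),r_{j-1}\}.$$
Put $s_j(x)=\varepsilon_j^{-1}\operatorname{dist}(x,2r_j\mathbb Z)$ and $s=\sum_{j\ge1}s_j$. By concavity, $s_j$ has modulus $2^{-j}\omega$. So $s$ has modulus $\omega$, and $0\le s\le1$.

On each cell $[lr_j,(l+1)r_j)$, the function $\varepsilon_js_j$ has slope $\pm1$. The function $\varepsilon_j(s-s_j)$ oscillates there by at most $\eta_jr_j$, where
$$\eta_j=\varepsilon_j\sum_{i<j}\varepsilon_i^{-1}+2^{-j}\to0 .$$

Take $a=0$, $b=1+s$ and $n=\varepsilon_j^{-2}$. For each cell, one of the two maps $x\mapsto x\pm\varepsilon_jb(x)$ sends it into an interval of length at most $\eta_jr_j$, within distance 2 of the cell. Let $E_j$ be the union of these intervals. Then $|E_j\cap[-R,R]|\to0$ for every $R$.

Wherever the chain is before its last step, the appropriate atom of $\mu$ sends it into $E_j$. So $P^n_{x,1}(E_j)\ge\frac14$. But $\nu(E_j)\to0$ for every absolutely continuous probability $\nu$, which excludes convergence in total variation. The laws $P^n_{x,1}$ have bounded variance, so they are tight. Hence uniformly bounded densities dominated by them also give $E_j$ vanishing mass, and the remainders cannot vanish.

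For the drift, take $a=s$, $b=1$ and $n=\varepsilon_j^{-1}$. Let $F_j$ be the union of the cells on which $s_j$ decreases. Since $\mathbf 1_{F_j}\to\frac12$ weak-$*$ and $X$ has a continuous transition density, the conclusion of Theorem 1 would give $P^n_{x,1-1/n}(F_j)\to\frac12$. A step with $\xi=1$ maps $F_j$ into a set $E_j'$ of locally vanishing measure. So $P^n_{x,1}(E'_j)\ge\frac18-o(1)$, while $P_{x,1}(E_j')\to0$. This is a contradiction. ∎

### (b) The logarithm is necessary

Identify $\mathbb R^2$ with $\mathbb C$. Let $\mu$ have a $C_c^\infty$ density that is invariant under rotation by $2\pi/3$, with $\mathbb E|\xi|^2=2$ and $m_3=\mathbb E\xi^3>0$. A rescaled radial mollification of the uniform law on the cube roots of unity will do. By symmetry $\mathbb E\xi=\mathbb E\xi^2=\mathbb E\xi^2\bar\xi=0$, so (H2) holds.

Let $a=0$, and let $b(x)$ be the rotation by the angle $\min(|x|,1)\sin(3\arg x)$. This $b$ is Lipschitz, and $X$ is a Brownian motion.

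Use the rescaled variables, with $\varepsilon=n^{-1/2}$, $\lambda=0$ and $M=\sqrt n/(4K)$. For large $n$ nothing is killed, $B(0)=I$, and $B(x)=e^{\mathrm i\theta}$ with
$$\theta=\theta(x)=\min(\varepsilon|x|,1)\sin(3\arg x).$$
Put $u=G_j(\cdot,0)=g_j(-\,\cdot)$ and $V=e^{\mathrm is\theta}\xi$. Then
$$H_j(x,0)=\theta\int_0^1\mathbb E\big[\nabla u(x+V)\cdot\mathrm iV\big]\,ds .$$

Expand $\nabla u(x+V)$ to second order. The terms of order zero and one have zero expectation, because $V$ is centred with identity covariance. With $\partial=\frac12(\partial_1-\mathrm i\partial_2)$ we have $V\cdot\nabla=V\partial+\bar V\bar\partial$. So the second-order term has expectation
$$\tfrac12\mathbb E\,\nabla^3u[V,V,\mathrm iV]=m_3\operatorname{Re}\big(\mathrm ie^{3\mathrm is\theta}\partial^3u\big).$$

Let $1\le j<n$. By Lemma 5, (2.2) and $|\theta|\le\varepsilon|x|$, we make the following errors in the norm $[\cdot]_{j,0}$:

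* dropping the Taylor remainder costs $C\varepsilon j^{-3/2}$;
* replacing $u$ by $\gamma_j$ costs $C\varepsilon j^{-3/2}$;
* then replacing $e^{3\mathrm is\theta}$ by $1$ costs $C\varepsilon^2j^{-1/2}$.

These errors sum over $j<n$ to at most $C\varepsilon$. Since $\partial^3\gamma_j=-(\bar x/2j)^3\gamma_j$, the remaining main term is $-\Psi_j$, where
$$\Psi_j(x)=\frac{m_3}{8j^3}\min(\varepsilon|x|,1)\,|x|^3\sin^2(3\arg x)\,\gamma_j(x)\ge0 .$$
Now (3.4), (3.5) and Lemma 5 give
$$T^n\varphi(0)=T^n\Phi(0,0)\le\gamma_n(0)+\frac{C\varepsilon}n-\sum_{1\le j<n}T^{n-1-j}\Psi_j(0).$$

We have $\int_{|x|\le\sqrt j}\Psi_j\ge c\varepsilon/j$. By Theorem 2(d), $T^i(0,dx)\ge cn^{-1}dx$ on $\{|x|\le\sqrt n\}$ when $n/3\le i\le n$ and $n$ is large. So the terms $j\le n/2$ make the sum at least $c\varepsilon n^{-1}\log n$.

Finally, $\int\gamma_n\varphi=\gamma_n(0)+O(n^{-2})$. Therefore every $q$ with $q\,dy\le T^n(0,dy)$ satisfies
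$$\int(\gamma_n-q)\,\varphi\ge c\,\varepsilon n^{-1}\log n$$
for large $n$. Returning to the original variables multiplies densities by $n$, which proves (b). ∎
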